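\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\Sel}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Optimal Ratios for Overpacked Assignment and Fractional Packing]{Optimal Ratios for Overpacked Assignment and Fractional Packing in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random-order generalized assignment problem, items with bin-dependent sizes and values have to be placed irrevocably into bins of limited capacity. Klimm and Knaack analysed two relaxations. They obtained the ratio $1-\ln 2$ when every bin may overflow by one item, and the optimal ratio $1/e$ for one bin with divisible items.
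We show that, under either relaxation, neither the sizes nor the number of bins cost anything. Every guarantee of a comparison-based algorithm for the multiple-choice secretary problem carries over without loss. For arbitrary sizes this determines the optimal competitive ratio exactly, for every number of items. It tends to $1/e$, and to the Gilbert--Mosteller constants when the capacities are multiplied by an integer.
We then consider general packing linear programs with capacities $B$ in which an option uses up to $d$ resources. As $\lambda=(\ln d)/B$ grows, the optimal ratio of fractional algorithms is $(1+o(1))(\ln\lambda)/\lambda$. Thus logarithmic capacities are necessary for any constant ratio, even when all items are divisible.
\end{abstract}

\maketitle

\section{Introduction}

A decision maker who inspects $n$ candidates in random order, and must accept or dismiss each on the spot, can pick the best one with probability $1/e$. For large $n$ nothing better is possible \cite{Dynkin,Lindley}. The problem with several picks is also well understood. If $J$ candidates may be selected by comparisons alone, and the aim is to obtain as many of the best $k$ as possible, then an optimal rule is given by a small dynamic program \cite{GM,BJS,CCJ}. We write $\rho_n(J,k)$ for the expected fraction of the best $k$ candidates that this rule selects.

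The \emph{generalized assignment problem} (GAP) adds two difficulties: there are many bins, and items have sizes. An arriving item $j$ shows a value $v_{i,j}$ and a size $s_{i,j}$ for each bin $i$. It is then placed into one bin or discarded for good, and the load of bin $i$ may not exceed its capacity $C_i$. An algorithm is \emph{$\alpha$-competitive} if on every instance its expected value is at least $\alpha$ times the offline optimum.

Klimm and Knaack \cite{KK} approached the problem through two relaxations. In the first, each bin may be \emph{overpacked} by one item. They proved the ratio $1-\ln2\approx0.307$ for it, and deduced half of that for GAP itself. In the second, items are divisible. They proved that $1/e$ is the optimal ratio for a single bin. Since then it has been shown that $1/e$ is impossible without any relaxation, even for one bin \cite{BCFT,GPP}. This raises two questions. Does the gap to the secretary problem survive the overflow of a single item? And how far beyond one bin does the fractional result extend?

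\subsection{Our Contribution and Techniques}

We answer both questions. Scale the instance so that all sizes are at most $1$ and the offline solution has capacity $k\in\N$ in every bin. The case $k=1$ puts no restriction on the instance. Give the algorithm capacity $J\in\N$ per bin.

Our main result, Theorem~\ref{thm:transfer}, is a lossless reduction to the multiple-choice secretary problem. The ratio $\rho_n(J,k)$ is achieved against the fractional optimum by a deterministic fractional algorithm. It is also achieved by an integral algorithm whose loads stay below $J+1$. Both run in polynomial time. The integral statement is an online counterpart of the rounding theorem of Shmoys and Tardos \cite{ST}: one additional item per bin pays for all effects of indivisibility.

For $k=1$ these ratios are optimal among all algorithms, for every $n$ and $J$ (Theorem~\ref{thm:optimal}). In particular, the optimal ratio with overpacking is $1/e$. For $k\ge2$ they are optimal among comparison-based algorithms already for one bin. Taking $J=k-1$ gives an integral algorithm that respects the true capacities and loses only a further factor $1-1/k$.

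The reduction lets each bin run its own copy of a secretary algorithm on an artificial sequence of relative ranks. A linear program gives the arriving item a bin and a rank. An item of size $s$ contributes probability mass $s$ to that rank, and the remaining mass is filled in so that the rank is exactly uniform on average. Hence the copy behaves as it does in the secretary problem, whatever the instance is. A concavity argument shows that $k$ items of unit size are the worst case. Finally, a rounding step inside each bin converts acceptance probabilities into decisions.

Our second result, Theorem~\ref{thm:lp}, shows where constant ratios end. If an option may use $d$ resources of capacity $B$ and $\lambda=(\ln d)/B\to\infty$, then the optimal fractional ratio is $(1+o(1))(\ln\lambda)/\lambda$. The hard instance contains a block of constraints for every coarse arrival order, so that the actual order is adversarial for one block.

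Table~\ref{tab:results} summarizes the results. We do not determine the optimal ratio of GAP with arbitrary sizes and strict capacities. For that problem our methods give only $1/(2e)$, as a by-product (Proposition~\ref{prop:last}).

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Model} & \textbf{Earlier ratio} & \textbf{This paper}\\
\midrule
GAP with overpacking & $1-\ln 2$ \cite{KK} & $1/e$\,$^\star$\\
Same or fractional, $J$-fold capacity & & $\rho_n(J,1)$\,$^\star$\\
Same or fractional, sizes $\le C_i/k$ & $1-O(1/\sqrt k)$ \cite{KRTV18} & $\rho_n(k,k)$\\
GAP, sizes $\le C_i/k$ & $1-O(1/\sqrt k)$ \cite{KRTV18} & $(1-1/k)\,\rho_n(k,k)$\\
Fractional packing, $\lambda\to\infty$ & & $(1+o(1))(\ln\lambda)/\lambda$\,$^\star$\\
\bottomrule
\end{tabular}
\medskip
\caption{Competitive ratios. Those marked $^\star$ are optimal among all algorithms.}
\label{tab:results}
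\end{table}

\subsection{Related Work}

Babaioff et al.\ \cite{BIKK} introduced the knapsack secretary problem. For GAP, Kesselheim et al.\ \cite{KRTV18} obtained the ratio $1/8.1$. It was raised to $1/6.99$ \cite{AKL,NR} and then to $1/6.52$ \cite{KK}. Like these papers, we solve a linear program on the items seen so far and expose the arrival order backwards, a method due to \cite{KRTV13,KRTV18}. For one bin, Balkanski et al.\ \cite{BCFT} gave the ratio $1/5.59$. They and Garbea et al.\ \cite{GPP} ruled out $1/e$, the latter with the bound $0.3644$. The fractional knapsack problem was studied in \cite{GK} before being settled in \cite{KK}.

Gilbert and Mosteller \cite{GM} determined the limits of $\rho_n(J,1)$. The first two are $e^{-1}$ and $e^{-1}+e^{-3/2}\approx0.591$. Kleinberg \cite{Kleinberg} proved $\rho_n(k,k)\ge1-5/\sqrt k$. General $J$ and $k$ are treated in \cite{BJS,CCJ}.

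The closest predecessor of Theorem~\ref{thm:transfer} is due to Chan, Chen and Jiang \cite{CCJ}. They turn monotone algorithms for $J=k$ into algorithms for bipartite matching with capacity $k$, which is GAP with unit sizes. This extends the $1/e$ bound of Kesselheim et al.\ \cite{KRTV13} for matching. The fractional part of Theorem~\ref{thm:transfer} in the case $J=k=1$ can also be derived, up to lower-order terms, from the combinatorial auction in \cite{KRTV13} by cutting each bin into many small goods. That derivation does not give integral assignments. The ratio $1/e$ is now known for all matroids \cite{ABHHMS}, and for XOS agents over linear matroids \cite{BDLSV}.

For packing linear programs, the ratio $1-O(\sqrt{(1+\ln d)/B})$ is achievable \cite{KRTV18}. Agrawal, Wang and Ye \cite{AWY} showed that logarithmic capacities are necessary for a ratio close to $1$. Theorem~\ref{thm:lp} shows that they are necessary for every positive constant, and that this is not an effect of integrality. For adversarial arrival orders see \cite{BN}.

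\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$. There are bins $i\in[m]$ and items $j\in[n]$ with values $v_{i,j}\ge0$ and sizes $s_{i,j}\in(0,1]$. The benchmark is the value $v(\tilde\x)$ of an optimal solution $\tilde\x$ of
\[
\max\Bigl\{\sum_{i,j}v_{i,j}x_{i,j}\;\Bigm|\;\sum_j s_{i,j}x_{i,j}\le k\ \ \forall i,\quad \sum_i x_{i,j}\le1\ \ \forall j,\quad \x\ge0\Bigr\}.
\]
Every instance with $s_{i,j}\le C_i/k$ takes this form after scaling each bin. We assume $n\ge k$; otherwise the algorithm inserts worthless items at random positions.

The algorithm knows $n$. In round $\ell$ it sees item $\pi(\ell)$, where $\pi$ is a uniformly random permutation, and fixes the variables of this item. Let $Q_\ell=\{\pi(1),\dots,\pi(\ell)\}$. Whenever we solve a linear program on $Q_\ell$, the solution is chosen by a rule that ignores the arrival order.

A \emph{fractional algorithm with capacity $J$} chooses $\x\ge0$ with $\sum_ix_{i,j}\le1$ and keeps every load $\sum_js_{i,j}x_{i,j}$ at most $J$. An \emph{overpacking algorithm with capacity $J$} assigns whole items and keeps every load strictly below $J+1$. These bounds must hold in every execution.

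\subsection{Selection Rules}

Suppose that $n$ totally ordered candidates arrive in random order. Let $R_\ell\in[\ell]$ be the rank of the $\ell$th candidate among the first $\ell$, where rank $1$ is best. The ranks $R_1,\dots,R_n$ are independent and uniform, and $R_1,\dots,R_\ell$ are independent of the set $Q_\ell$.

A \emph{$J$-selection rule} $\Sel$ is a possibly randomized online algorithm that sees only these ranks and selects at most $J$ candidates. Let $b_\ell(r_1,\dots,r_\ell)$ be the probability that it selects the $\ell$th candidate on the given ranks. Then
\begin{equation}\label{eq:budget}
\sum_{\ell=1}^n b_\ell(r_1,\dots,r_\ell)\le J\qquad\text{for all }(r_1,\dots,r_n)\in[1]\times\dots\times[n].
\end{equation}
Put $a_{\ell,r}=\E[b_\ell(R_1,\dots,R_{\ell-1},r)]$. If $K$ is the set of the best $k$ candidates, then $\pi(\ell)\in K$ exactly when $R_\ell\le|K\cap Q_\ell|$. So the expected fraction $\rho$ of $K$ selected by $\Sel$ satisfies
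\begin{equation}\label{eq:rho}
\rho k=\sum_{\ell=1}^n\frac1\ell\,\E\Bigl[\sum_{r\le|K\cap Q_\ell|}a_{\ell,r}\Bigr].
\end{equation}
We denote the largest possible $\rho$ by $\rho_n(J,k)$. By \eqref{eq:rho}, selecting rank $r$ in round $\ell$ is worth $\P[|K\cap Q_\ell|\ge r]$. Backward induction therefore finds an optimal rule in polynomial time. Its decision depends only on the round, the current rank and the number of earlier selections.

\section{The Generalized Assignment Problem}

This section proves the reduction and its optimality.

\begin{theorem}\label{thm:transfer}
For all $J,k\in\N$ and $n\ge k$, GAP in the random-order model has
\begin{enumerate}
\item a deterministic fractional algorithm with capacity $J$, and
\item a randomized overpacking algorithm with capacity $J$,
\end{enumerate}
each of which runs in polynomial time and has expected value at least $\rho_n(J,k)\,v(\tilde\x)$.
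\end{theorem}

Fix an optimal $J$-selection rule $\Sel$, and let $\rho=\rho_n(J,k)$. In round $\ell$ we give every bin one unit of space for each rank $r\in[\ell]$, and we discount the value placed there by $a_{\ell,r}$. For a set $Q$ of $\ell$ items, let $\LP(Q)$ be the optimal value of
\begin{equation}\label{eq:lp}
\begin{aligned}
\max\ &\sum_{i\in[m]}\sum_{j\in Q}\sum_{r\in[\ell]}a_{\ell,r}\,v_{i,j}\,z_{i,j,r}\\
\text{s.t. }&\sum_{j\in Q}s_{i,j}\,z_{i,j,r}\le1&&\text{for all }i\in[m],\ r\in[\ell],\\
&\sum_{i\in[m]}\sum_{r\in[\ell]}z_{i,j,r}\le1&&\text{for all }j\in Q,\qquad z\ge0.
\end{aligned}
\end{equation}
Given the solution $z$ for $Q_\ell$ and a bin $i$, let $u_r=\sum_js_{i,j}z_{i,j,r}\le1$ and $U=\sum_ru_r$. The \emph{filler} of bin $i$ is the distribution on $[\ell]$ given by
\[
\nu_i^\ell(r)=\frac{1-u_r}{\ell-U}.
\]
If $U=\ell$, we take the uniform distribution instead. We write $\delta_r$ for the point mass at $r$.

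Algorithm~\ref{alg:offers} offers each item to at most one bin, together with a number $y_\ell\in[0,1]$. Both algorithms of the theorem are obtained from these offers.

\begin{algorithm}[t]
\caption{\textsc{RankOffers}}\label{alg:offers}
\begin{algorithmic}[1]
\Require number of items $n$, bins $[m]$, a $J$-selection rule $\Sel$
\Ensure a sequence of offers to the bins
\For{rounds $\ell=1,\dots,n$}
\State $z\gets$ optimal solution of \eqref{eq:lp} for $Q_\ell$
\State $p_i^\ell\gets\nu_i^\ell$ for every bin $i$
\State draw the label $(i,r)$ with probability $z_{i,\pi(\ell),r}$, and no label otherwise
\If{a label $(i,r)$ was drawn}
\State $p_i^\ell\gets s_{i,\pi(\ell)}\,\delta_r+(1-s_{i,\pi(\ell)})\,\nu_i^\ell$
\State $y_\ell\gets\sum_{r_1,\dots,r_{\ell-1}}p_i^1(r_1)\cdots p_i^{\ell-1}(r_{\ell-1})\;b_\ell(r_1,\dots,r_{\ell-1},r)$
\State offer item $\pi(\ell)$ to bin $i$ with the number $y_\ell$
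\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Thus $y_\ell$ is the probability that $\Sel$ selects rank $r$ in round $\ell$ if its earlier ranks are drawn independently from $p_i^1,\dots,p_i^{\ell-1}$. Let $O_i$ be the set of rounds with an offer to bin $i$. We first show that the offers fit.

\begin{lemma}\label{lem:load}
In every execution, $\sum_{\ell\in O_i}s_{i,\pi(\ell)}\,y_\ell\le J$ for every bin $i$.
\end{lemma}

\begin{proof}
Fix the execution and draw independent ranks $R'_\ell\sim p_i^\ell$ for $\ell\in[n]$. If round $\ell$ has the label $(i,r)$, then $p_i^\ell(r)\ge s_{i,\pi(\ell)}$. Hence $\E[b_\ell(R'_1,\dots,R'_\ell)]\ge s_{i,\pi(\ell)}y_\ell$. Sum over $\ell$ and apply \eqref{eq:budget}.
\end{proof}

The fillers make the average of $y_\ell$ independent of the instance.

\begin{lemma}\label{lem:offers}
We have
\[
\E\Bigl[\sum_{i\in[m]}\sum_{\ell\in O_i}v_{i,\pi(\ell)}\,y_\ell\Bigr]=\sum_{\ell=1}^n\frac1\ell\,\E[\LP(Q_\ell)].
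\]
\end{lemma}

\begin{proof}
Let $H_\ell$ consist of the items and labels of rounds $\ell+1,\dots,n$. It determines $Q_\ell$. The later labels do not depend on the order of $Q_\ell$. So, given $H_\ell$, item $j\in Q_\ell$ arrives in round $\ell$ and gets the label $(i,r)$ with probability $z_{i,j,r}/\ell$. With $u_r$ and $U$ as above, this gives
\begin{equation}\label{eq:uniform}
\E[p_i^\ell(r)\mid H_\ell]=\frac{u_r}{\ell}+\Bigl(1-\frac U\ell\Bigr)\nu_i^\ell(r)=\frac1\ell .
\end{equation}

Now condition on $H_{\ell-1}$, and suppose that round $\ell$ has the label $(i,r)$. Consider a product $p_i^1(r_1)\cdots p_i^{\ell-1}(r_{\ell-1})$. For each $t$, the factors with index larger than $t$ are determined by $H_t$. We may therefore apply \eqref{eq:uniform} for $t=1,\dots,\ell-1$ in this order. The product has conditional expectation $1/(\ell-1)!$, and hence $\E[y_\ell\mid H_{\ell-1}]=a_{\ell,r}$.

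Given $Q_\ell$, round $\ell$ thus contributes $\frac1\ell\sum_{i,j,r}z_{i,j,r}\,v_{i,j}\,a_{\ell,r}=\frac1\ell\LP(Q_\ell)$ in expectation.
\end{proof}

Next we compare the linear programs with the benchmark.

\begin{lemma}\label{lem:value}
We have $\sum_{\ell=1}^n\frac1\ell\,\E[\LP(Q_\ell)]\ge\rho\,v(\tilde\x)$.
\end{lemma}

\begin{proof}
For $u\ge0$, let
\[
A_\ell(u)=\max\Bigl\{\sum_{r\in[\ell]}a_{\ell,r}u_r\;\Bigm|\;0\le u_r\le1,\ \sum_ru_r\le u\Bigr\}.
\]
This function is concave and $A_\ell(0)=0$. For $w\in[0,1]^n$, put
\[
\Theta(w)=\sum_{\ell=1}^n\frac1\ell\,\E\Bigl[A_\ell\Bigl(\sum_{j\in Q_\ell}w_j\Bigr)\Bigr].
\]
We claim that
\begin{equation}\label{eq:theta}
\Theta(w)\ge\rho\sum_jw_j\qquad\text{whenever }w\in[0,1]^n\text{ and }\sum_jw_j\le k.
\end{equation}
Since $\Theta$ is concave, it suffices to check the vertices of this polytope. These are the indicator vectors of sets $K'$ of size $h\le k$. By symmetry, we may take $K'$ to be a uniformly random $h$-subset of a fixed $k$-set $K$. If $K\cap Q_\ell\ne\emptyset$, concavity gives
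\[
A_\ell(|K'\cap Q_\ell|)\ge\frac{|K'\cap Q_\ell|}{|K\cap Q_\ell|}\,A_\ell(|K\cap Q_\ell|).
\]
Averaged over $K'$, the fraction equals $h/k$. If $K\cap Q_\ell=\emptyset$, both values of $A_\ell$ are zero. Moreover, $A_\ell(N)\ge\sum_{r\le N}a_{\ell,r}$ for integers $N\le\ell$. By \eqref{eq:rho}, the value of $\Theta$ at the vertex is at least $(h/k)\rho k=\rho h$. This proves \eqref{eq:theta}.

We now construct a solution of \eqref{eq:lp} for $Q_\ell$. For a bin $i$, represent each item $j\in Q_\ell$ by an interval of length $s_{i,j}\tilde x_{i,j}\le1$. Place these intervals consecutively from $0$, in nonincreasing order of the density $v_{i,j}/s_{i,j}$. Assign the unit intervals $[0,1],\dots,[\ell-1,\ell]$ to the ranks $r$ in nonincreasing order of $a_{\ell,r}$. Let $s_{i,j}z_{i,j,r}$ be the length of the overlap of the intervals of $j$ and $r$. Then $\sum_rz_{i,j,r}=\tilde x_{i,j}$, and $z$ is feasible.

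For $\theta\ge0$, let $w_j^{i,\theta}=s_{i,j}\tilde x_{i,j}$ if $v_{i,j}/s_{i,j}>\theta$, and let $w_j^{i,\theta}=0$ otherwise. The items of density above $\theta$ occupy an initial segment. Hence bin $i$ contributes
$\int_0^\infty A_\ell\bigl(\sum_{j\in Q_\ell}w_j^{i,\theta}\bigr)\,d\theta$
to the objective. Each $w^{i,\theta}$ satisfies the assumptions of \eqref{eq:theta}, so
\[
\sum_{\ell=1}^n\frac1\ell\,\E[\LP(Q_\ell)]\ge\sum_i\int_0^\infty\Theta(w^{i,\theta})\,d\theta\ge\rho\sum_{i,j}\int_0^\infty w_j^{i,\theta}\,d\theta=\rho\,v(\tilde\x).\qedhere
\]
\end{proof}

To round the offers, a bin accepts in those outcomes in which its load is lowest. This rule is borrowed from the generalized magician of Alaei, Hajiaghayi and Liaghat \cite{AHL}. We need the following property of it.

\begin{lemma}\label{lem:round}
Let a fixed sequence of pairs $(s_t,y_t)\in[0,1]^2$ be revealed online. One can choose $X_t\in\{0,1\}$ online and in polynomial time so that $\P[X_t=1]=y_t$ for all $t$, and
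$\sum_ts_tX_t<\sum_ts_ty_t+1$
in every execution.
\end{lemma}

\begin{proof}
We maintain the distribution of the current load $L$. On seeing $(s,y)$, choose $q$ in its support with $\P[L<q]\le y\le\P[L\le q]$. Accept if $L<q$ and reject if $L>q$. If $L=q$, accept with the probability that makes the overall acceptance probability equal to $y$. Only one atom is split, so the support grows by at most one point.

By induction, any two possible loads differ by at most $1$. Indeed, consider old loads $L\le L'$. If both accept or both reject, their difference is unchanged. Otherwise we may assume that $L$ accepts and $L'$ rejects. The new difference is then $|s-(L'-L)|\le1$.

The final load has mean $\mu=\sum_ts_ty_t$. If some possible load were at least $\mu+1$, then all possible loads would be at least $\mu$, and the mean would exceed $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
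For the overpacking algorithm, each bin $i$ applies Lemma~\ref{lem:round} to its offers $(s_{i,\pi(\ell)},y_\ell)$. The offers do not depend on the outcome of the rounding, so the lemma applies conditionally on $\pi$ and the labels. By Lemma~\ref{lem:load}, all loads stay below $J+1$. By Lemmas~\ref{lem:offers} and~\ref{lem:value}, the expected value is at least $\rho\,v(\tilde\x)$.

For the fractional algorithm, average over the labels and set
\[
x_{i,\pi(\ell)}=\E\bigl[y_\ell\,\mathbf 1\{\ell\in O_i\}\bigm|\pi\bigr].
\]
This depends only on $\pi(1),\dots,\pi(\ell)$, and $\sum_ix_{i,\pi(\ell)}\le1$. Lemma~\ref{lem:load} bounds the loads by $J$, and the expected value is the same as before.

The only state of $\Sel$ is its number of selections. So $y_\ell$ is computed by propagating a distribution on at most $n+1$ states. Given $\pi$, the labels of different rounds are independent, and $y_\ell$ is linear in each $p_i^t$. Hence the fractional algorithm performs the same computation with $\E[p_i^t\mid\pi]$ in place of $p_i^t$.
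\end{proof}

\begin{corollary}
For $k\ge2$, there is a polynomial-time integral algorithm that respects the capacities $k$ and has ratio $\rho_n(k-1,k)\ge(1-1/k)\rho_n(k,k)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:transfer} with $J=k-1$. For the inequality, run an optimal $k$-selection rule and omit its $c$th selection, where $c$ is uniform in $[k]$.
\end{proof}

For one bin, \eqref{eq:lp} is solved by filling the ranks in order of density. The algorithm then uses only the sizes and the order of the densities. For such algorithms $\rho_n(J,k)$ cannot be improved. To see this, take unit sizes, with $k$ values close to $1$ and all others close to $0$. An overpacking algorithm is then a $J$-selection rule, and a fractional algorithm becomes one by Lemma~\ref{lem:round}. Numerical values are known to help when $J=k=2$ \cite{CCJ}.

For $k=1$ they do not help. Extend $\rho_n(\cdot,1)$ to real arguments by linear interpolation.

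\begin{theorem}\label{thm:optimal}
Let $k=1$. For every $n$ and every real $J\ge1$, the optimal competitive ratio of fractional algorithms with capacity $J$ is exactly $\rho_n(J,1)$. For integral $J$ the same holds for overpacking algorithms. The upper bounds hold for randomized algorithms and one bin.
\end{theorem}

\begin{proof}
For integral $J$ the ratio is attained by Theorem~\ref{thm:transfer}. For other $J$, take the convex combination of the fractional algorithms for $\lfloor J\rfloor$ and $\lceil J\rceil$ that has capacity $J$.

The upper bound uses a Ramsey argument in the manner of \cite{MSM,CDFS}. Consider one bin and unit sizes. An overpacking algorithm then packs at most $J$ items, so it suffices to treat fractional algorithms. Let $x_\ell(v_1,\dots,v_\ell)\in[0,1]$ be the expected amount packed in round $\ell$ when the values seen are $v_1,\dots,v_\ell$. Here we average over the algorithm's coins and over a random naming of the items. These amounts sum to at most $J$ on every sequence.

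Fix $\varepsilon\in(0,1)$ and consider values in $W=\{(n/\varepsilon)^a: a\in\N\}$. Colour each $\ell$-subset of $W$ by the list of the numbers $x'_\ell=\varepsilon\lfloor x_\ell/\varepsilon\rfloor$ over its $\ell!$ orderings. There are finitely many colours. Applying the infinite Ramsey theorem for $\ell=1,\dots,n$ gives an infinite subset of $W$ on which every $x'_\ell$ depends only on the relative ranks. Take $n$ values from this subset as the instance.

Draw $\xi$ uniformly from $[0,1)$. Select the $\ell$th item if the interval $[\sum_{t<\ell}x'_t,\sum_{t\le\ell}x'_t)$ contains a point of $\xi+\mathbb Z$. Given the order, this happens with probability $x'_\ell$. For fixed $\xi$ this is a selection rule. It makes at most $\lceil J\rceil$ selections if $\xi<J-\lfloor J\rfloor$, and at most $\lfloor J\rfloor$ otherwise. So it selects the best item with probability at most $\rho_n(J,1)$.

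The algorithm therefore packs an expected amount of at most $\rho_n(J,1)+\varepsilon$ of the best item. All other items together are worth at most $\varepsilon$ times the best one. The ratio is at most $\rho_n(J,1)+2\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

The overpacked bins in \cite{KK} become feasible when their last item is removed. For $J=k=1$, the optimal ratio can be reached with this stronger property by a direct rule.

\begin{proposition}\label{prop:last}
For $k=1$, there is a polynomial-time integral algorithm with ratio $1/e-o(1)$ that assigns items only to bins of load below $1$. Consequently, GAP with strict capacities admits the ratio $1/(2e)-o(1)$.
\end{proposition}

\begin{proof}
Skip the first $t=\lfloor n/e\rfloor$ items. In round $\ell>t$, compute an optimal fractional assignment $\tilde\x(Q_\ell)$ of the items seen, and choose bin $i$ with probability $\tilde x_{i,\pi(\ell)}(Q_\ell)$. Assign the item with probability $F_i^{\ell-1}$, where $F_i^\ell$ is the positive part of $1$ minus the load of bin $i$ after round $\ell$.

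We claim that $\E[F_i^\ell\mid Q_\ell]\ge t/\ell$ for $\ell\ge t$. This holds for $\ell=t$. Given $Q_\ell$ and $\pi(\ell)=j$, the set $Q_{\ell-1}$ arrives in uniform order. An assignment lowers $F_i$ by at most $s_{i,j}$, so by induction
\[
\E[F_i^\ell\mid Q_\ell,\pi(\ell)=j]\ge\bigl(1-s_{i,j}\tilde x_{i,j}(Q_\ell)\bigr)\frac t{\ell-1}.
\]
The bracket has average at least $1-1/\ell$ over $j\in Q_\ell$, which proves the claim.

Restricting $\tilde\x$ to $Q_\ell$ shows that $\E[v(\tilde\x(Q_\ell))]\ge(\ell/n)v(\tilde\x)$. Round $\ell$ thus earns at least $\frac t{\ell-1}\cdot\frac1n v(\tilde\x)$ in expectation. The total is at least $(t/n)\ln(n/t)\,v(\tilde\x)$.

For strict capacities we use the coin toss of \cite{KK}. Simulate the algorithm. With probability $1/2$, carry out only the assignments that push a load above $1$; there is at most one per bin. Otherwise carry out only the remaining assignments.
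\end{proof}

\section{Fractional Packing Linear Programs}

We now let a decision consume several resources. There are $m$ constraints, each with capacity $B\in\N$. Item $j$ arrives with a finite set of options. Option $o$ has a value $v_{j,o}\ge0$ and a consumption vector in $[0,1]^m$ with at most $d$ nonzero entries. A fractional algorithm irrevocably chooses amounts $x_{j,o}\ge0$ with $\sum_ox_{j,o}\le1$ and must respect all capacities. The benchmark $\mathrm{OPT}$ is the fractional offline optimum. This is the model of \cite{KRTV18}, and GAP is the case $d=1$.

\begin{theorem}\label{thm:lp}
Let $\lambda=(\ln d)/B$. As $\lambda\to\infty$, uniformly in $B$, the optimal competitive ratio of fractional algorithms in the random-order model is
\[
(1+o(1))\,\frac{\ln\lambda}{\lambda}.
\]
The upper bound holds for randomized algorithms on instances with at most $d$ constraints, unit values, consumptions in $\{0,1\}$ and an integral optimum.
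\end{theorem}

The algorithm is a scaled version of the one in \cite{KRTV18}.

\begin{lemma}\label{lem:lpalg}
For every fixed $\varepsilon>0$, there is a fractional algorithm with ratio at least $(1-o(1))\frac{\ln\lambda}{(1+\varepsilon)\lambda}$.
\end{lemma}

\begin{proof}
By inserting worthless items we may assume $n\ge\lambda$. Let $t=\lceil n/\ln\lambda\rceil$ and $D=(1+\varepsilon)B\lambda/\ln\lambda$. Skip the first $t$ items. In round $\ell>t$, solve the linear program on $Q_\ell$. Draw at most one \emph{tentative} option of $\pi(\ell)$, using its variables as probabilities. If the earlier tentative options put load at most $D$ on each constraint used by this option, take it with the amount $B/(D+1)$. This respects all capacities.

As in Proposition~\ref{prop:last}, the tentative option has expected value at least $\mathrm{OPT}/n$. Condition on $Q_\ell$, on $\pi(\ell)$ and on this option. Let $L$ be the earlier tentative load on one of its constraints, and let $L_u\in[0,1]$ be the contribution of round $u$. Given all rounds after $u$, the mean of $L_u$ is at most $B/u$. Hence, for $\theta\ge0$, the conditional mean of $e^{\theta L_u}$ is at most $\exp((e^\theta-1)B/u)$. Taking expectations for $u=t+1,\dots,\ell-1$ in turn gives
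\[
\E[e^{\theta L}]\le\exp\bigl((e^\theta-1)\mu\bigr),\qquad\text{where }\mu=B\ln\ln\lambda\ge B\ln(n/t).
\]
For large $\lambda$, Markov's inequality with $e^\theta=D/\mu$ yields
\[
\P[L>D]\le(e\mu/D)^D=\exp\bigl(-(1+\varepsilon-o(1))B\lambda\bigr)\le d^{-1-\varepsilon/2}.
\]
By a union bound over at most $d$ constraints, the option is taken with conditional probability at least $1-d^{-\varepsilon/2}$. The ratio is therefore at least $(1-t/n)(1-d^{-\varepsilon/2})B/(D+1)$.
\end{proof}

The hard instance uses nested sets of constraints, as in the adversarial lower bound for load balancing \cite{ANR}. A random order defeats one such construction, because an item from a deep level reveals all levels above it. We therefore let each item take part in many constructions at once, at different levels.

\begin{lemma}\label{lem:lphard}
Let $T\ge1$ and $q\ge2$ be integers. On instances with at most $T^{BT}q^T$ constraints, no fractional algorithm has a ratio larger than $\frac{q}{(q-1)T}$.
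\end{lemma}

\begin{proof}
Let $n=BT$. A \emph{schedule} is a map $\sigma\colon[n]\to[T]$ that takes every value exactly $B$ times. There are at most $T^{BT}$ schedules. Create a constraint $(\sigma,w)$ for each schedule $\sigma$ and each word $w\in[q]^T$. For each $\sigma$, draw a secret word $c^\sigma\in[q]^T$ uniformly and independently.

The options of item $j$ are all maps $o$ from schedules to $[q]$, and each has value $1$. Option $o$ consumes one unit of $(\sigma,w)$ if
\[
w_h=c^\sigma_h\ \text{ for all }h<\sigma(j)\qquad\text{and}\qquad w_{\sigma(j)}\ne o(\sigma),
\]
and nothing otherwise. The data of item $j$ thus depend on $c^\sigma$ only through its first $\sigma(j)-1$ letters.

Offline, give item $j$ the option with $o(\sigma)=c^\sigma_{\sigma(j)}$ for all $\sigma$. Then $j$ uses $(\sigma,w)$ exactly when $\sigma(j)$ is the first position in which $w$ and $c^\sigma$ differ. Every load is at most $B$, so $\mathrm{OPT}=n$.

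Now fix the arrival order and the coins of an online algorithm. Let $\sigma$ be the schedule with $\sigma(\pi(\ell))=\lceil\ell/B\rceil$. When item $j$ arrives, all items seen so far have $\sigma$-value at most $\sigma(j)$. Hence the amounts $x_{j,o}$ are independent of the letter $c^\sigma_{\sigma(j)}$. The load on the constraint $(\sigma,c^\sigma)$ is
\[
\sum_{j,o}x_{j,o}\,\mathbf 1\{o(\sigma)\ne c^\sigma_{\sigma(j)}\}.
\]
Its expectation over the secrets is $(1-1/q)\,\E[\sum_{j,o}x_{j,o}]$, and it never exceeds $B$. So the expected value of the algorithm is at most $Bq/(q-1)$. Averaging over the order and the coins, this bound also holds for some fixed choice of the secrets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Lemma~\ref{lem:lpalg} gives the algorithm, since $\varepsilon$ is arbitrary. For the upper bound, apply Lemma~\ref{lem:lphard} with $q=\lceil\ln\lambda\rceil$ and $T=\lfloor\lambda/\ln(2\lambda)\rfloor$. For large $\lambda$ we have $Tq\le2\lambda$, and therefore
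\[
T^{BT}q^T\le(Tq)^{BT}\le e^{B\lambda}=d.
\]
The resulting bound is $\frac q{(q-1)T}=(1+o(1))(\ln\lambda)/\lambda$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABHHMS} H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, and S. Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

\bibitem{AWY} S. Agrawal, Z. Wang, and Y. Ye. A dynamic near-optimal algorithm for online linear programming. \emph{Oper. Res.} 62, 2014.

\bibitem{AHL} S. Alaei, M. Hajiaghayi, and V. Liaghat. The online stochastic generalized assignment problem. In \emph{APPROX}, 2013.

\bibitem{AKL} S. Albers, A. Khan, and L. Ladewig. Improved online algorithms for knapsack and GAP in the random order model. \emph{Algorithmica} 83, 2021.

\bibitem{ANR} Y. Azar, J. Naor, and R. Rom. The competitiveness of on-line assignments. \emph{J. Algorithms} 18, 1995.

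\bibitem{BIKK} M. Babaioff, N. Immorlica, D. Kempe, and R. Kleinberg. A knapsack secretary problem with applications. In \emph{APPROX}, 2007.

\bibitem{BCFT} E. Balkanski, J. Chatzitheodorou, D. Fotakis, and T. Tolias. The knapsack secretary problem is strictly harder than the secretary problem. arXiv:2607.22840, 2026.

\bibitem{BDLSV} K. B\'erczi, S. Dughmi, V. Livanos, J. A. Soto, and V. Verdugo. The strong secretary conjecture is true for linear matroids. arXiv:2609.20797, 2026.

\bibitem{BJS} N. Buchbinder, K. Jain, and M. Singh. Secretary problems via linear programming. \emph{Math. Oper. Res.} 39, 2014.

\bibitem{BN} N. Buchbinder and J. Naor. Online primal-dual algorithms for covering and packing. \emph{Math. Oper. Res.} 34, 2009.

\bibitem{CCJ} T.-H. H. Chan, F. Chen, and S. H.-C. Jiang. Revealing optimal thresholds for generalized secretary problem via continuous LP: Impacts on online $K$-item auction and bipartite $K$-matching with random arrival order. In \emph{SODA}, 2015.

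\bibitem{CDFS} J. Correa, P. D\"utting, F. Fischer, and K. Schewior. Prophet inequalities for independent and identically distributed random variables from an unknown distribution. \emph{Math. Oper. Res.} 47, 2022.

\bibitem{Dynkin} E. B. Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Math. Dokl.} 4, 1963.

\bibitem{GPP} M. Garbea, R. Patel, and E. Pountourakis. Knapsack secretary is not $1/e$-competitive. arXiv:2607.24198, 2026.

\bibitem{GM} J. P. Gilbert and F. Mosteller. Recognizing the maximum of a sequence. \emph{J. Amer. Statist. Assoc.} 61, 1966.

\bibitem{GK} J. Giliberti and A. Karrenbauer. Improved online algorithm for fractional knapsack in the random order model. In \emph{WAOA}, 2021.

\bibitem{KRTV13} T. Kesselheim, K. Radke, A. T\"onnis, and B. V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.

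\bibitem{KRTV18} T. Kesselheim, K. Radke, A. T\"onnis, and B. V\"ocking. Primal beats dual on online packing LPs in the random-order model. \emph{SIAM J. Comput.} 47, 2018.

\bibitem{Kleinberg} R. Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. In \emph{SODA}, 2005.

\bibitem{KK} M. Klimm and M. Knaack. Generalized assignment and knapsack problems in the random-order model. arXiv:2504.01486, 2025.

\bibitem{Lindley} D. V. Lindley. Dynamic programming and decision theory. \emph{Appl. Statist.} 10, 1961.

\bibitem{MSM} S. Moran, M. Snir, and U. Manber. Applications of Ramsey's theorem to decision tree complexity. \emph{J. ACM} 32, 1985.

\bibitem{NR} D. Naori and D. Raz. Online multidimensional packing problems in the random-order model. In \emph{ISAAC}, 2019.

\bibitem{ST} D. B. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Program.} 62, 1993.

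\end{thebibliography}

\end{document}
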